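\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Cyclic products over several arcs, their maximisers,\\ and the slowest lap of a cyclic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Holmes--Holroyd--Ram\'irez cyclic-product inequality from one arc to any number of disjoint arcs, determine all cases of equality, and prove a version for every symmetric supermodular function. We also show that the greedy arrangement makes the time that the associated birth--death chain takes to go round the cycle largest in the hazard rate order, and not only in mean.
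\end{abstract}

\section{The results}

Fix $m\ge3$ and numbers $a_0\ge\cdots\ge a_{m-1}>0$. An \emph{arrangement} $z=(z_i)_{i\in\Z/m\Z}$ places these numbers on the cycle. The \emph{greedy} arrangement $a^G$ puts $a_0,a_1,a_2,\dots$ at the positions $0,-1,1,-2,2,\dots$. An \emph{arc} is a nonempty proper set of consecutive residues. For $1\le k\le r<m$ let
\[
P_{r,k}(z)=\sum_{\{I_1,\dots,I_k\}}\ \prod_{i\in I_1\cup\dots\cup I_k}z_i ,
\]
where the sum runs over the unordered families of $k$ pairwise disjoint arcs of total size $r$. The arcs may be adjacent. Thus $P_r:=P_{r,1}$ is the sum of all products of $r$ consecutive entries.

If $B\subset B'$ are arcs, their \emph{margins} are the numbers $\alpha,\beta$ of points of $B'$ before and after $B$. By a \emph{level set} of $z$ we mean a nonempty proper set of the form $\{i:z_i\ge t\}$. Call $z$ \emph{$\ell$-balanced} if all its level sets are arcs and the margins of any two of them satisfy
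\[
|\alpha-\beta|\le1\qquad\text{or}\qquad\min(\alpha,\beta)\ge\ell-1 .
\]

\begin{theorem}\label{thm:main}
Let $1\le k\le r<m$ and $\ell=\min(r-k+1,\,m-r)$. Every arrangement $z$ satisfies
\[
P_{r,k}(a^G)\ge P_{r,k}(z).
\]
If $\ell=1$, equality always holds. If $\ell\ge2$, equality holds if and only if $z$ is $\ell$-balanced. When $\ell\ge2$ and either the $a_i$ are distinct or $\ell=\lfloor m/2\rfloor$, the only maximisers are the rotations and reflections of $a^G$.
\end{theorem}

With ties there can be other maximisers: $(3,2,1,2,2,2)$ maximises $P_2$.

The sums $P_r$ come from the Markov chain $X$ on $\Z$ that steps from $i$ to $i+1$ with probability $p_i=1/(1+z_i)$ and to $i-1$ with probability $q_i=1-p_i$. Start it at $0$, and let $T_z=\min\{t:|X_t|=m\}$ be its \emph{lap time}. Write $T_G$ for the lap time of $a^G$.

\begin{theorem}\label{thm:lap}
For every arrangement $z$ and every $t\ge0$,
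\[
\Prob(T_G=t\mid T_G\ge t)\le\Prob(T_z=t\mid T_z\ge t),
\]
and consequently $\Prob(T_G>t)\ge\Prob(T_z>t)$. Every cumulant of $T_G$ is at least the corresponding cumulant of $T_z$, and $\E T_G>\E T_z$ unless $z$ is a rotation or reflection of $a^G$.
\end{theorem}

The hazard rate order here cannot be replaced by the stronger likelihood ratio order. Indeed, $\Prob(T_z=m)=\prod p_i+\prod q_i$ does not depend on $z$, so $\Prob(T_G=t)/\Prob(T_z=t)$ starts at $1$, and it can be nondecreasing only if the two laws agree.

The inequality for $k=1$ was conjectured by Holmes, Holroyd and Ram\'irez, who established it for $r\le3$ and $r\ge m-3$ \cite{HHR}. Raposo \cite{Rap} and Ivanisvili and Zhang \cite{IZ} proved it in full, the latter as a majorisation of the logarithms of the products. Neither paper identifies the maximisers. The consequence for the chain is that $a^G$ minimises the absolute speed, which amounts to $\E T_G\ge\E T_z$. Earlier, Cassel, Mannor and Tennenholtz \cite{CMT} treated products along a path. They proved that the analogous arrangement is, up to reversal, the unique maximiser of the mean escape time.

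Our proofs use polarisation \cite{BT}, which was applied to discrete cycles by Pruss \cite{Pru} and appears in \cite{CMT} as the ``improving permutation''. For Theorem~\ref{thm:lap} we interpret a polarisation as the straightening of a folded path in hyperbolic space.

\section{A more general inequality}

A function $F:(0,\infty)^r\to\R$ is \emph{supermodular} if
\[
F(y\vee y')+F(y\wedge y')\ge F(y)+F(y')\qquad\text{for all }y,y',
\]
where $\vee,\wedge$ are the coordinatewise maximum and minimum. For $A\subset\Z/m\Z$ put $z_A=(z_i)_{i\in A}$, and let $e(A)$ be the number of edges $\{i,i+1\}$ contained in $A$. To split an $r$-set $A$ into $k$ arcs is to select $r-k$ of these edges. For symmetric $F$ we therefore define
\[
\Phi(z)=\sum_{\{I_1,\dots,I_k\}}F(z_{I_1\cup\dots\cup I_k})
=\sum_{|A|=r}\binom{e(A)}{r-k}F(z_A).
\]

\begin{theorem}\label{thm:super}
If $1\le k\le r<m$ and $F$ is symmetric and supermodular, then $\Phi(a^G)\ge\Phi(z)$ for every arrangement $z$.
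\end{theorem}

The function $F(y)=\varphi(\sum_i\log y_i)$ is supermodular whenever $\varphi$ is convex. Hence the logarithms of the terms of $P_{r,k}(a^G)$ majorise those of $P_{r,k}(z)$. For $k=1$ this is \cite[Theorem~2.1]{IZ}. The case $r=2$, $k=1$ of Theorem~\ref{thm:super} goes back to Supnick \cite{Sup}; see \cite{BH} for supermodular rearrangement inequalities in the continuum.

One cannot prescribe the sizes of the individual arcs. For $m=6$, the sum of products over pairs of disjoint arcs of size $2$ equals $280$ for the greedy arrangement $(4,2,2,1,2,4)$, and $288$ for $(4,2,4,2,1,2)$.

Sections~\ref{sec:pol} and~\ref{sec:bal} prove Theorems~\ref{thm:super} and~\ref{thm:main}. Sections~\ref{sec:laps}--\ref{sec:unbend} prove Theorem~\ref{thm:lap}.

\section{Polarisation}\label{sec:pol}

Let $\rho(i)=c-i$ be a reflection of the cycle. Its axis cuts the circle $\R/m\Z$ into two open semicircles. A \emph{half} $H$ is the set of residues in one of them. The \emph{polarisation} $z^H$ agrees with $z$ at the fixed points of $\rho$, and
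\[
z^H_h=\max(z_h,z_{\rho h}),\qquad z^H_{\rho h}=\min(z_h,z_{\rho h})\qquad(h\in H).
\]

\begin{lemma}\label{lem:sort}
Every arrangement can be turned into $a^G$ by finitely many polarisations.
\end{lemma}

\begin{proof}
Let $d(i)$ be the circular distance from $i$ to $-1/4$. It increases strictly along $0,-1,1,-2,\dots$. If $z\ne a^G$, there are $i,j$ with $d(i)<d(j)$ and $z_i<z_j$. Take the reflection exchanging $i$ and $j$, and let $H$ be the half on the side of $-1/4$. Then $d(h)<d(\rho h)$ for all $h\in H$, and $i\in H$. So polarising strictly decreases $\sum_hd(h)z_h$. This can happen only finitely often.
\end{proof}

An \emph{$\ell$-conflict} of $z$ in $H$ is a pair $h,h'\in H$, at distance less than $\ell$ along $H$, such that $(z_h-z_{\rho h})(z_{h'}-z_{\rho h'})<0$.

\begin{lemma}\label{lem:step}
Under the hypotheses of Theorem~\ref{thm:super}, $\Phi(z^H)\ge\Phi(z)$. Moreover, with $\ell=\min(r-k+1,m-r)$, we have $P_{r,k}(z^H)>P_{r,k}(z)$ if and only if $z$ has an $\ell$-conflict in $H$.
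\end{lemma}

\begin{proof}
Call two $r$-sets equivalent if they contain equally many points of each orbit $\{i,\rho i\}$. Fix an equivalence class, and let $K$ be the set of $h\in H$ whose orbit contributes exactly one point. The members of the class are the sets $A_\varepsilon$, $\varepsilon\in\{\pm\}^K$, where $A_\varepsilon$ contains $h$ if $\varepsilon_h=+$ and $\rho h$ if $\varepsilon_h=-$.

Let $\mathcal E$ be the set of edges with both ends in $K$, and group the edges of the cycle into $\rho$-orbits. The orbit of $\{h,h'\}\in\mathcal E$ contributes $1$ to $e(A_\varepsilon)$ if $\varepsilon_h=\varepsilon_{h'}$, and $0$ otherwise. An edge in any other orbit either joins a point to its mirror image, or has an end $i$ such that $i$ and $\rho i$ are both inside or both outside $A_\varepsilon$. So the other orbits contribute a total $e_0\ge0$ that does not depend on $\varepsilon$.

We now expand over subsets of edges, in the manner of Fortuin and Kasteleyn \cite{FK}. By Vandermonde's identity, the contribution of the class to $\Phi(z)$ is
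\begin{equation}\label{eq:class}
\sum_{E\subset\mathcal E}\binom{e_0}{r-k-|E|}\sum_{\varepsilon\sim E}F(z_{A_\varepsilon}),
\end{equation}
where $\varepsilon\sim E$ means that $\varepsilon$ is constant on each component of the graph $(K,E)$.

Fix $E$ and a component $C$, and put $y=(z_h)_{h\in C}$, $y'=(z_{\rho h})_{h\in C}$. Reversing the sign on $C$ groups the inner sum into pairs $F(w,y)+F(w,y')$. Polarising the orbits that meet $C$ replaces each such pair by
\[
F(w,y\vee y')+F(w,y\wedge y'),
\]
which is at least as large. Do this for one component after another. The orbits that miss $K$ have no effect, since $F$ is symmetric. This proves $\Phi(z^H)\ge\Phi(z)$.

When $F$ is the product of its arguments, the inner sum in \eqref{eq:class} is a positive invariant factor times
\[
\prod_C\Bigl(\prod_{h\in C}z_h+\prod_{h\in C}z_{\rho h}\Bigr).
\]
The factor indexed by $C$ increases strictly exactly when $z_h-z_{\rho h}$ takes both signs on $C$. In a term with nonzero coefficient, each $C$ is an interval of $H$ with $|C|\le|E|+1\le r-k+1$ and $|C|\le|K|\le m-r$. So a strict increase requires an $\ell$-conflict.

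Conversely, let $C_0$ be the interval of $H$ spanned by an $\ell$-conflict. Since $|C_0|\le r\le m-|C_0|$, some arc of size $r$ contains $C_0$ and misses $\rho C_0$. Write this arc as $A_\varepsilon$ in its class, and let $\mathcal E'\subset\mathcal E$ consist of the edges on which $\varepsilon$ is constant. Then $e_0+|\mathcal E'|=r-1$, and $\mathcal E'$ contains the $|C_0|-1\le r-k$ edges of $C_0$. Choose $E\subset\mathcal E'$ containing those edges, with $|E|=\min(r-k,|\mathcal E'|)$. Its coefficient in \eqref{eq:class} is positive, and one of its components contains $C_0$. Hence the increase is strict.
\end{proof}

Lemmas~\ref{lem:sort} and~\ref{lem:step} give Theorem~\ref{thm:super} and the inequality in Theorem~\ref{thm:main}. They also settle the case $\ell=1$, since there are no $1$-conflicts.

\section{Balanced arrangements}\label{sec:bal}

Throughout this section $2\le\ell\le m/2$.

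\begin{lemma}\label{lem:nec}
If $z$ has no $\ell$-conflict in any half, then $z$ is $\ell$-balanced.
\end{lemma}

\begin{proof}
Applying the hypothesis to the reflection exchanging $i$ and $j$ gives
\begin{equation}\label{eq:four}
(z_i-z_j)(z_{i+d}-z_{j-d})\ge0
\quad\text{if }1\le d<\ell\text{ and }i+d<j-d,\ j<i+m .
\end{equation}
If a level set $B$ is not an arc, there are $i<i'<i+m$ with $i,i'\in B$ and $i+1,i'+1\notin B$. Then \eqref{eq:four} fails for $j=i'+1$ and $d=1$.

Now let $B=\{b,\dots,b'\}$ and $B'=\{b-\alpha,\dots,b'+\beta\}$ be level sets violating the margin condition. By symmetry assume $\alpha\le\ell-2$ and $\beta\ge\alpha+2$. Take $d=\alpha+1$, $i=b-d$ and $j=b'+1+d$. Then $j-i\le|B'|<m$. Since $i\notin B'$ and $j\in B'$, we have $z_i<z_j$. Since $i+d\in B$ and $j-d\notin B$, we have $z_{i+d}>z_{j-d}$. This contradicts \eqref{eq:four}.
\end{proof}

The converse uses the comonotonicity idea of \cite[Section~4]{IZ}.

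\begin{lemma}\label{lem:suff}
If $z$ is $\ell$-balanced, then $P_\ell(z)=P_\ell(a^G)$.
\end{lemma}

\begin{proof}
For a level set $B$ and an arc $W$ of size $\ell$, put $c_B(W)=|B\cap W|$. This is a nonincreasing function of the circular distance between the centres of $B$ and $W$. We claim that for level sets $B\subset B'$,
\[
c_B(W)>c_B(W')\quad\Longrightarrow\quad c_{B'}(W)\ge c_{B'}(W').
\]
If both margins are at least $\ell-1$, then $W$ meets $B$ and hence lies in $B'$, which gives the claim. Otherwise the centres of $B$ and $B'$ are at distance at most $1/2$. The distances from the centre of $B$ to those of $W$ and $W'$ differ by an integer, so the first is smaller by at least $1$. The centre of $B'$ is therefore at least as close to that of $W$ as to that of $W'$, and the claim follows.

List the arcs $W$ in decreasing order of $\sum_Bc_B(W)$. By the claim, every $c_B$ is nonincreasing along the list. The multiset of values of $c_B$ depends only on $|B|$, and the numbers $c_B(W)$ determine the multiset of entries of $z$ in $W$. So the product over the $j$th arc of the list is the same for all $\ell$-balanced arrangements. Finally, $a^G$ is $\ell$-balanced, because its level sets are arcs centred at $0$ or $-1/2$.
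\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to treat equality when $\ell\ge2$. A maximiser has no $\ell$-conflict by Lemma~\ref{lem:step}, so it is $\ell$-balanced by Lemma~\ref{lem:nec}.

Conversely, let $z$ be $\ell$-balanced, and polarise it to $a^G$. By Lemma~\ref{lem:suff}, $P_\ell$ is constant along the way. Lemma~\ref{lem:step} for $P_{\ell,1}$ shows that no step has an $\ell$-conflict. The same lemma then shows that $P_{r,k}$ is constant along the way.

For uniqueness, it suffices to show that the centres of the level sets are pairwise within $1/2$. A symmetry of the cycle then moves them into $\{0,-1/2\}$, and $z$ becomes $a^G$. If $\ell=\lfloor m/2\rfloor$, then $\alpha+\beta\le m-2\le2\ell-1$, so the margin condition forces $|\alpha-\beta|\le1$. If the $a_i$ are distinct, the level sets of sizes $s$ and $s+2$ must have margins $1,1$, so they are concentric. The centres of the level sets of sizes $1$ and $2$ are at distance $1/2$, which finishes the proof.
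\end{proof}

\section{Laps and hyperbolic paths}\label{sec:laps}

Put $\Pi=\prod_ia_i$, $D_i=\diag(z_i^{-1/2},z_i^{1/2})$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Define
\[
\Delta_z(\cos\kappa)=\tfrac12\tr\bigl(e^{\kappa J}D_{m-1}\cdots e^{\kappa J}D_0\bigr).
\]
Expanding the trace gives
\begin{equation}\label{eq:expand}
\Delta_z(x)=\frac1{2\sqrt\Pi}\sum_{A\subset\Z/m\Z}x^{m-2c(A)}(x^2-1)^{c(A)}\prod_{i\in A}z_i ,
\end{equation}
where $2c(A)$ is the number of edges with exactly one end in $A$.

\begin{lemma}\label{lem:gf}
For $0<s<1$ we have $\E s^{T_z}=\Delta_z(1)/\Delta_z(1/s)$. In particular,
\begin{equation}\label{eq:mean}
\E T_z=m+\frac2{1+\Pi}\sum_{r=1}^{m-1}P_r(z).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=1/s=\cos\kappa$, with $\kappa$ imaginary. If $xw(i)=p_iw(i+1)+q_iw(i-1)$ on $\Z$, the column vectors
\[
\psi_i=\Bigl(w(i),\ \frac{xw(i)-w(i-1)}{\sin\kappa}\Bigr)^{\mathsf T}
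\]
satisfy $\psi_{i+1}=e^{\kappa J}\diag(1,z_i)\psi_i$. The product of these matrices over one period has trace $2\sqrt\Pi\,\Delta_z(x)$ and determinant $\Pi$. By the Cayley--Hamilton theorem,
\[
w(m)-2\sqrt\Pi\,\Delta_z(x)w(0)+\Pi w(-m)=0 .
\]
Apply this to the generating function of the hitting time of $\{-m,m\}$ from $i\in[-m,m]$, extended to $\Z$ by the recurrence. It has $w(\pm m)=1$, so $w(0)=\Delta_z(1)/\Delta_z(x)$. Hence $\E T_z=\Delta_z'(1)/\Delta_z(1)$, and \eqref{eq:expand} gives \eqref{eq:mean}.
\end{proof}

We now embed the polynomials $\Delta_z$ in a larger family. Let $U=\R^{1,1}$ and $V=\R^{1,3}$ carry forms $[\cdot,\cdot]$ of signatures $(+,-)$ and $(+,-,-,-)$, and give $U\oplus V$ the orthogonal sum. Let $\Hy^1\subset U$ and $\Hy^3\subset V$ be the future sheets of $[y,y]=1$, with hyperbolic distance given by $\cosh\dist(y,y')=[y,y']$. For $\sigma\in\Hy^1$ and $\tau\in\Hy^3$, let $R_{\sigma,\tau}(\phi)$ be the isometry of $U\oplus V$ with
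\[
\sigma\mapsto\sigma\cos\phi+\tau\sin\phi,\qquad
\tau\mapsto-\sigma\sin\phi+\tau\cos\phi
\]
that fixes every vector orthogonal to $\sigma$ and $\tau$.

A \emph{frame} consists of points $v,\tilde v,\sigma_0,\dots,\sigma_n\in\Hy^1$, where $n\ge1$, and numbers $\epsilon_0,\dots,\epsilon_n$ with sum $m$. All $\epsilon_j$ equal $2$, except that we allow $\epsilon_0=1$ if $v=\sigma_0$, and $\epsilon_n=1$ if $\tilde v=\sigma_n$. A \emph{path} is a sequence $\tau=(\tau_0,\dots,\tau_n)$ in $\Hy^3$. Its \emph{edge lengths} are the numbers $\dist(\tau_{j-1},\tau_j)$, and it is \emph{straight} if their sum is $\dist(\tau_0,\tau_n)$. Given a frame and a path, set
\[
R_j=R_{\sigma_j,\tau_j}(\epsilon_j\kappa),\qquad
\Delta_\tau(\cos\kappa)=[R_n\cdots R_0v,\tilde v].
\]
Congruent paths have the same $\Delta_\tau$, because isometries of $\Hy^3$ extend to isometries of $U\oplus V$ fixing $U$.

\begin{lemma}[Folding]\label{lem:fold}
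For every arrangement $z$ and half $H$ there are a frame and paths $\tau,\tau^*$ with $\Delta_z=\Delta_\tau$ and $\Delta_{z^H}=\Delta_{\tau^*}$. The two paths lie on a geodesic and have the same edge lengths, and $\tau^*$ is straight.
\end{lemma}

\begin{proof}
Give the real $2\times2$ matrices the quadratic form $\det$, so that $[Y,Y']=\frac12\tr(Y\operatorname{adj}Y')$. Identify $U$ with the diagonal matrices, with $I\in\Hy^1$. Embed the antidiagonal matrices in $V$, with $J\in\Hy^3$; they meet $\Hy^3$ in a geodesic. On the matrices, the map
\[
\mathcal R(\phi):Y\mapsto e^{\phi J/2}Ye^{\phi J/2}
\]
coincides with $R_{I,J}(\phi)$, since it fixes the traceless symmetric matrices.

Write $H=\{h_1,\dots,h_n\}$ with $h_{j+1}=h_j+1$, and put $\mathcal B_jY=D_{h_j}YD_{\rho h_j}$. This isometry translates $\Hy^1$ by $-\frac12\log(z_{h_j}z_{\rho h_j})$, and it translates the geodesic by $-\frac12\log(z_{h_j}/z_{\rho h_j})$. Building the cyclic product outwards from one end of the axis gives
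\[
\Delta_z(\cos\kappa)
=[\mathcal R(\epsilon_n\kappa)\mathcal B_n\cdots\mathcal R(\epsilon_1\kappa)\mathcal B_1\mathcal R(\epsilon_0\kappa)v,\ w].
\]
Here $\epsilon_j=2$ for $0<j<n$. If $\rho$ fixes $h_1-1$, then $(v,\epsilon_0)=(D_{h_1-1},2)$, and otherwise $(v,\epsilon_0)=(I,1)$. If $\rho$ fixes $h_n+1$, then $(w,\epsilon_n)=(D_{h_n+1}^{-1},2)$, and otherwise $(w,\epsilon_n)=(I,1)$.

Let $\mathcal C_j=\mathcal B_j\cdots\mathcal B_1$, with $\mathcal C_0$ the identity, and set
\[
\sigma_j=\mathcal C_j^{-1}I,\qquad\tau_j=\mathcal C_j^{-1}J,\qquad\tilde v=\mathcal C_n^{-1}w .
\]
Then $R_j=\mathcal C_j^{-1}\mathcal R(\epsilon_j\kappa)\mathcal C_j$ on the matrices, so $\Delta_z=\Delta_\tau$. The frame is unchanged by polarisation. The signed increments of $\tau$ are $\frac12\log(z_{h_j}/z_{\rho h_j})$, and polarisation replaces them by their absolute values.
\end{proof}

Section~\ref{sec:zeros} shows that every $\Delta_\tau$ is an even or odd polynomial of degree $m$, with all its zeros simple and in $(-1,1)$. If $x_1>x_2>\cdots$ are its positive zeros, then
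\begin{equation}\label{eq:Gamma}
\frac{\Delta_\tau(1)}{\Delta_\tau(1/s)}=s^m\Gamma_\tau(s^2),
\qquad
\Gamma_\tau(u)=\prod_l\frac{1-x_l^2}{1-x_l^2u}.
\end{equation}
So $\Gamma_\tau$ is the generating function of a sum $N_\tau$ of independent geometric variables. Such representations are classical for passage times of birth--death chains; see \cite{Fill}. Put
\[
S_\tau(t)=\Prob(N_\tau>t),\qquad
\Lambda_\tau(t)=\sum_{i>t}\frac1i\sum_lx_l^{2i}.
\]
Then
\begin{equation}\label{eq:tails}
\sum_{t\ge0}S_\tau(t)u^t=\frac{1-\Gamma_\tau(u)}{1-u},\qquad
\sum_{t\ge0}\Lambda_\tau(t)u^t=\frac{-\log\Gamma_\tau(u)}{1-u}.
\end{equation}
Write $\tau\preceq\tau'$ if, for all $t\ge0$,
\[
\frac{S_\tau(t)}{S_\tau(t-1)}\le\frac{S_{\tau'}(t)}{S_{\tau'}(t-1)}
\qquad\text{and}\qquad
\Lambda_\tau(t)\le\Lambda_{\tau'}(t).
\]
This relation is transitive, and it depends only on the laws of $N_\tau$ and $N_{\tau'}$.

\begin{theorem}[Straightening]\label{thm:straight}
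Fix a frame. If $\tau$ lies in a hyperbolic plane and $\tau^*$ is a straight path with the same edge lengths, then $\tau\preceq\tau^*$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lap}, assuming Theorem~\ref{thm:straight}]
Take $\tau,\tau^*$ from Lemma~\ref{lem:fold}. By Lemma~\ref{lem:gf} and \eqref{eq:Gamma}, the lap times of $z$ and $z^H$ have the laws of $m+2N_\tau$ and $m+2N_{\tau^*}$. We have
\[
\Prob(N_\tau=t\mid N_\tau\ge t)=1-\frac{S_\tau(t)}{S_\tau(t-1)},
\]
and the $d$th cumulant of $N_\tau$ is $\sum_{t\ge0}\bigl((t+1)^d-t^d\bigr)\Lambda_\tau(t)$. By Theorem~\ref{thm:straight}, a polarisation therefore raises no hazard rate and lowers no cumulant. Now apply Lemma~\ref{lem:sort}.

For $m\ge4$, the strict inequality between the means follows from \eqref{eq:mean} and Theorem~\ref{thm:main}, using uniqueness for $r=\lfloor m/2\rfloor$ and $k=1$. For $m=3$, every arrangement is a rotation or reflection of $a^G$.
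\end{proof}

\section{Counting zeros}\label{sec:zeros}

Fix a frame, a path, and a nonzero null vector $\nu\in V$ that pairs positively with $\Hy^3$. For $1\le j\le n$ put
\[
v_j=R_{j-1}\cdots R_0v,\qquad
\tilde v_j=R_j^{-1}\cdots R_n^{-1}\tilde v,\qquad
m_j=\epsilon_0+\dots+\epsilon_{j-1}.
\]
Thus $\Delta_\tau(\cos\kappa)=[v_j,\tilde v_j]$. The vectors $v_j$ and $\tilde v_j$ are trigonometric polynomials in $\kappa$ of degrees at most $m_j$ and $m-m_j$.

Let $\iota$ act as $+1$ on $U$ and as $-1$ on $V$. Replacing $\kappa$ by $-\kappa$ applies $\iota$ to $v_j$ and $\tilde v_j$. Replacing $\kappa$ by $\kappa+\pi$ multiplies each of them by a sign, by the definition of a frame. It follows that $\Delta_\tau$ is a polynomial of degree at most $m$, and that
\begin{equation}\label{eq:Q}
[v_j,\nu]=\sin\kappa\;Q_j(\cos\kappa),\qquad
[\tilde v_j,\nu]=-\sin\kappa\;\widetilde Q_j(\cos\kappa)
\end{equation}
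for polynomials $Q_j,\widetilde Q_j$ of degrees at most $m_j-1$ and $m-m_j-1$. Each of $\Delta_\tau,Q_j,\widetilde Q_j$ is even or odd.

\begin{lemma}\label{lem:zeros}
The polynomials $\Delta_\tau,Q_j,\widetilde Q_j$ have degrees exactly $m$, $m_j-1$, $m-m_j-1$. Their leading coefficients are positive, and their zeros are simple and lie in $(-1,1)$. If $i\le j$ and $-1<x<1$, then $Q_i\widetilde Q_j$ has at most as many zeros in $[x,1)$ as $\Delta_\tau$, counted with multiplicity.
\end{lemma}

\begin{proof}
We use a Pr\"ufer angle. Define $L(y)=[y,v]+\mathrm i[y,\nu]$ on $U\oplus V$. The form is nonpositive on the vectors of $U$ orthogonal to $v$, and on the vectors of $V$ orthogonal to $\nu$. Hence it is nonpositive on $\ker L$. In particular, $L$ does not vanish on the quadric $\mathcal Q=\{y:[y,y]=1\}$, which the rotations preserve. We need two further facts.

\smallskip
(a) \emph{If $y,y'\in\mathcal Q$ and $L(y)=cL(y')$ with $c$ real, then $[y,y']$ has the sign of $c$.} Indeed, $0\ge[y-cy',y-cy']=1+c^2-2c[y,y']$.

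\smallskip
(b) \emph{If $y_0\in\mathcal Q$ and $y=R_{\sigma_j,\tau_j}(\phi)y_0$, then $\arg L(y)$ has positive $\phi$-derivative whenever it lies in $\pi\Z$.} At such a time $[y,\nu]=0$, so the $V$-component of $y$ has nonpositive square. Its $U$-component then has square at least $1$, so $[y,\sigma_j]$ has the sign of $[y,v]=\operatorname{Re}L(y)$. The derivative of $\operatorname{Im}L(y)$ is $[y,\sigma_j][\tau_j,\nu]$, which has that same sign.

\smallskip
For $\kappa\in[0,\pi]$, move from $v$ to $v_j$ by performing the rotations continuously, one after another. Let $\Theta_j(\kappa)$ be the final value of the continuous argument of $L$, started at $0$. Then $\Theta_j$ is continuous and $\Theta_j(0)=0$. By (b), $\lfloor\Theta_j(\kappa)/\pi\rfloor$ is nondecreasing in $j$.

When $\kappa=\pi$, the motion consists of $m_j$ half-turns, each starting and ending in $U\cap\mathcal Q$. During a half-turn starting at $y$, the imaginary part of $L$ is a nonzero multiple of $\sin\phi$. By (b), the argument gains exactly $\pi$. Hence $\Theta_j(\pi)=m_j\pi$.

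So $\Theta_j$ takes each of the values $\pi,2\pi,\dots,(m_j-1)\pi$ on $(0,\pi)$, and each gives a zero of $Q_j$. Also $Q_j\not\equiv0$, as $\Theta_j$ is not constant. By the degree bound these are all the zeros of $Q_j$. Thus $\Theta_j$ takes each of these values exactly once on $(0,\pi)$, and takes no other value in $\pi\Z$ there. Consequently
\[
\#\{\text{zeros of $Q_j$ in }[\cos\kappa,1)\}=\lfloor\Theta_j(\kappa)/\pi\rfloor
\qquad(0<\kappa<\pi).
\]
Moreover $0<\Theta_j<\pi$ for small $\kappa>0$, so the leading coefficient of $Q_j$ is positive.

The same reasoning applies to $\iota\tilde v_j=R_j\cdots R_n\tilde v$. It gives an angle $\widetilde\Theta_j$, running from $0$ to $(m-m_j)\pi$, which counts the zeros of $\widetilde Q_j$ in the same way. Since $L(\iota y)=\overline{L(y)}$, the sum $\Xi=\Theta_j+\widetilde\Theta_j$ is an argument of $L(v_j)/L(\tilde v_j)$.

By (a), $\Delta_\tau(\cos\kappa)$ has sign $(-1)^l$ whenever $\Xi(\kappa)=l\pi$. Considering the first times at which $\Xi$ reaches $0,\pi,\dots,m\pi$, we find $m$ distinct zeros of $\Delta_\tau$ in $(-1,1)$. Since $\Delta_\tau(1)>0$, the leading coefficient is positive. Finally, for $i\le j$, the number of zeros of $\Delta_\tau$ in $[\cos\kappa,1)$ is at least
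\[
\lfloor\Xi/\pi\rfloor
\ge\lfloor\Theta_j/\pi\rfloor+\lfloor\widetilde\Theta_j/\pi\rfloor
\ge\lfloor\Theta_i/\pi\rfloor+\lfloor\widetilde\Theta_j/\pi\rfloor .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pos}
For $i<j$ and $u=x^{-2}$,
\[
\frac{(x^2-1)Q_i(x)\widetilde Q_j(x)}{\Delta_\tau(x)}=(1-u)g_{ij}(u),
\]
where $g_{ij}$ is a power series with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $\xi_1\ge\xi_2\ge\cdots$ be the positive zeros of $Q_i\widetilde Q_j$, followed by zeros as needed. Lemma~\ref{lem:zeros} gives $\xi_l\le x_l$. The polynomial $Q_i\widetilde Q_j$ is even or odd and has degree $m-2-2(j-i)$. Hence, for some $c>0$,
\[
g_{ij}(u)=c\,u^{j-i}\prod_l\frac{1-\xi_l^2u}{1-x_l^2u}
=c\,u^{j-i}\prod_l\Bigl(1+\frac{(x_l^2-\xi_l^2)u}{1-x_l^2u}\Bigr).\qedhere
\]
\end{proof}

\section{Unbending}\label{sec:unbend}

Use coordinates $(\beta,\gamma,W)\in\R\times\R\times\R^2$ on $V$, with quadratic form $\beta\gamma-|W|^2$. Take $\nu=(0,2,0)$, so that pairing with $\nu$ reads off $\beta$. The points of $\Hy^3$ are
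\[
\omega(y,\eta)=\eta^{-1}(1,\ |y|^2+\eta^2,\ y),\qquad y\in\R^2,\ \eta>0 .
\]
This is the upper half-space model, with
\begin{equation}\label{eq:dist}
[\omega(y,\eta),\omega(y',\eta')]=\frac{|y-y'|^2+\eta^2+\eta'^2}{2\eta\eta'} .
\end{equation}
For a path $\tau_j=\omega(y_j,\eta_j)$, call $b_j=y_{j-1}-y_j$ its \emph{horizontal steps}.

\begin{lemma}[Horizontal motions]\label{lem:motion}
Let a path vary smoothly with $\theta\in[0,\pi]$. Suppose that all $\eta_j$ and $|b_j|$ are constant and that all $\langle b_i,b_j\rangle$ are nondecreasing. Then $\tau(0)\preceq\tau(\pi)$.
\end{lemma}

\begin{proof}
Write a dot for $d/d\theta$, and drop the subscript $\tau$. We first compute $\dot\Delta$. The maps
\[
\mathcal T_b(\beta,\gamma,W)=(\beta,\ \gamma+2\langle W,b\rangle+|b|^2\beta,\ W+\beta b),\qquad b\in\R^2,
\]
extended by the identity on $U$, are isometries. They satisfy $\mathcal T_b\mathcal T_{b'}=\mathcal T_{b+b'}$ and $\mathcal T_b\,\omega(y,\eta)=\omega(y+b,\eta)$. Hence $R_j=\mathcal T_{y_j}\bar R_j\mathcal T_{-y_j}$, where $\bar R_j$ is the corresponding rotation for the point $\omega(0,\eta_j)$. It is independent of $\theta$ and leaves the coordinate $W$ unchanged. Thus
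\[
\Delta(\cos\kappa)=[\bar R_n\mathcal T_{b_n}\bar R_{n-1}\cdots\mathcal T_{b_1}\bar R_0v,\tilde v].
\]
We have $\frac d{d\theta}\mathcal T_{b_j}=X_j\mathcal T_{b_j}$, where $X_j$ vanishes on $U$ and
\[
X_j(\beta,\gamma,W)=(0,\ 2\langle W,\dot b_j\rangle,\ \beta\dot b_j).
\]
Put $\beta_j=[v_j,\nu]$ and $\tilde\beta_j=[\tilde v_j,\nu]$. The vectors
\[
\mathcal T_{-y_j}v_j=\mathcal T_{b_j}\bar R_{j-1}\cdots\bar R_0v,
\qquad
\mathcal T_{-y_j}\tilde v_j=\bar R_j^{-1}\mathcal T_{-b_{j+1}}\cdots\bar R_n^{-1}\tilde v
\]
have $\beta$-coordinates $\beta_j$ and $\tilde\beta_j$. Their $W$-coordinates are $\sum_{i\le j}\beta_ib_i$ and $-\sum_{i>j}\tilde\beta_ib_i$. Using $\langle b_j,\dot b_j\rangle=0$, we obtain
\begin{align*}
\dot\Delta
&=\sum_j[X_j\mathcal T_{-y_j}v_j,\ \mathcal T_{-y_j}\tilde v_j]\\
&=\sum_j\Bigl(\tilde\beta_j\sum_{i\le j}\beta_i\langle b_i,\dot b_j\rangle
+\beta_j\sum_{i>j}\tilde\beta_i\langle\dot b_j,b_i\rangle\Bigr)
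=\sum_{i<j}\beta_i\tilde\beta_j\,\frac d{d\theta}\langle b_i,b_j\rangle .
\end{align*}
By \eqref{eq:Q}, $\beta_i\tilde\beta_j=(x^2-1)Q_i(x)\widetilde Q_j(x)$, where $x=\cos\kappa$. The value $\Delta(1)=[v,\tilde v]$ is constant. So Lemma~\ref{lem:pos} and \eqref{eq:Gamma} give
\[
\dot\Gamma(u)=-(1-u)g(u)\Gamma(u),\qquad g(u)=\sum_{i\ge0}g_iu^i,\quad g_i\ge0 .
\]
Let $f(t)=\Prob(N=t)$. From \eqref{eq:tails},
\[
\dot\Lambda(t)=g_t\ge0,\qquad
\frac{\dot S(t)}{S(t)}=\sum_{i\ge0}g_i\,\frac{f(t-i)}{S(t)} .
\]
The second identity also holds for $t=-1$, when both sides vanish.

As a convolution of geometric laws, $f$ is positive and log-concave on $\{0,1,\dots\}$ \cite{Kar}. For fixed $i$, the ratio $f(t-i)/S(t)$ vanishes when $t<i$. When $t\ge i$, its reciprocal $\sum_{d\ge1}f(t+d)/f(t-i)$ is nonincreasing in $t$, by log-concavity. Therefore $\dot S(t)/S(t)$ is nondecreasing in $t$. Equivalently, each ratio $S(t)/S(t-1)$ is nondecreasing in $\theta$.
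\end{proof}

A single horizontal motion need not straighten a path, but we may change the point at infinity between motions. The motion below passes through an extra dimension, a device familiar from the Kneser--Poulsen problem \cite{BC}.

\begin{lemma}\label{lem:unbend}
Suppose that $\tau$ lies in a hyperbolic plane and is not straight. Then there is a path $\tau'\succeq\tau$ in the same plane, with the same initial point and edge lengths, such that $\dist(\tau'_0,\tau'_n)>\dist(\tau_0,\tau_n)$.
\end{lemma}

\begin{proof}
Ignoring edges of length zero, some two consecutive edges meet at an angle less than $\pi$. So some geodesic of the plane passes through their common vertex and has their other ends strictly on one side. Choose coordinates in which the plane is $\{y\in\R\times\{0\}\}$ and this geodesic is $\{y=0\}$. Every horizontal step is then $\pm|b_j|(1,0)$, and both signs occur among the nonzero steps.

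Keep $y_0$, the heights and the positive steps fixed. Replace each negative step by
\[
b_j(\theta)=|b_j|(-\cos\theta,\ \sin\theta),\qquad0\le\theta\le\pi .
\]
Each inner product $\langle b_i,b_j\rangle$ is either constant or equal to $-|b_i||b_j|\cos\theta$. By Lemma~\ref{lem:motion}, the final path $\tau'$ satisfies $\tau\preceq\tau'$. It lies in the original plane, and $|y'_0-y'_n|=\sum_j|b_j|>|y_0-y_n|$. The assertions about distances follow from \eqref{eq:dist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}]
Consider the paths $\tau'\succeq\tau$ in the given plane that have the same initial point and edge lengths as $\tau$. They form a nonempty compact set, since $S_{\tau'}(t)>0$ and $\Lambda_{\tau'}(t)$ depend continuously on $\tau'$. Choose one that maximises $\dist(\tau'_0,\tau'_n)$. By Lemma~\ref{lem:unbend} and transitivity, it is straight. It is therefore congruent to $\tau^*$, and $\tau\preceq\tau^*$.
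\end{proof}

Theorem~\ref{thm:lap} now follows, as shown in Section~\ref{sec:laps}.

\begin{thebibliography}{99}

\bibitem{BT} A.~Baernstein II and B.~A.~Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BC} K.~Bezdek and R.~Connelly, Pushing disks apart---the Kneser--Poulsen conjecture in the plane, \emph{J. Reine Angew. Math.} 553 (2002), 221--236.

\bibitem{BH} A.~Burchard and H.~Hajaiej, Rearrangement inequalities for functionals with monotone integrands, \emph{J. Funct. Anal.} 233 (2006), 561--582.

\bibitem{CMT} A.~Cassel, S.~Mannor and G.~Tennenholtz, The pendulum arrangement: maximizing the escape time of heterogeneous random walks, arXiv:2007.13232 (2020).

\bibitem{Fill} J.~A.~Fill, The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof, \emph{J. Theoret. Probab.} 22 (2009), 543--557.

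\bibitem{FK} C.~M.~Fortuin and P.~W.~Kasteleyn, On the random-cluster model I, \emph{Physica} 57 (1972), 536--564.

\bibitem{HHR} M.~Holmes, A.~E.~Holroyd and A.~Ram\'irez, Cyclic products and optimal traps in cyclic birth and death chains, \emph{Electron. J. Combin.} 30(2) (2023), P2.52.

\bibitem{IZ} P.~Ivanisvili and S.~Zhang, A proof of the Holmes--Holroyd--Ram\'irez cyclic-product conjecture, arXiv:2609.27843 (2026).

\bibitem{Kar} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{Pru} A.~R.~Pruss, Discrete convolution-rearrangement inequalities and the Faber--Krahn inequality on regular trees, \emph{Duke Math. J.} 91 (1998), 463--514.

\bibitem{Rap} G.~Raposo, Circular rearrangement inequality and optimal cyclic birth and death chains, arXiv:2609.11774 (2026).

\bibitem{Sup} F.~Supnick, Extreme Hamiltonian lines, \emph{Ann. of Math.} 66 (1957), 179--201.

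\end{thebibliography}

\end{document}
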